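# Axiomatising Coalgebraic Weak Bisimulation over Ordered Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete axiomatisations of weak bisimilarity have been found one type of system at a time, and unguarded recursion has been the main obstacle. We give one axiomatisation for all systems that branch according to a strict completely ordered monad with algebraic joins. Weak congruence is the least congruence that contains strong bisimilarity and three τ-laws, and also the largest congruence contained in weak bisimilarity. This holds for every transition functor, with unrestricted recursion, and for infinite state spaces. Weighted systems are covered by adding join as an auxiliary operation. For finite fully probabilistic systems we eliminate this operation, and two laws suffice. On all examples of Goncharov and Pattinson our equivalence agrees with theirs, which answers their question about an equational characterisation. For general semirings a change of definition is unavoidable: over a six-element semiring their relation is not transitive and is NP-complete, whereas ours is decidable in polynomial time over every finite semiring with joins.

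## 1 Introduction

Coalgebra provides strong bisimilarity with a definition, a logic [16] and an equational theory [15] that are uniform in the type of system. For weak bisimilarity there are several uniform definitions [4, 5, 10, 12] but, to our knowledge, no uniform equational theory. Goncharov and Pattinson [10] define weak bisimulation by recursive equations over an ordered monad $T$. They ask for an extension to systems $X\to T(X+FX)$, for logical and equational characterisations, and for algorithms.

The equational question has a long history for concrete systems. Milner solved it for finite labelled transition systems [14]. Deng and Palamidessi treated probabilistic automata with guarded recursion [8], and Fischer and van Glabbeek treated unguarded recursion for simple probabilistic automata [9]. The established method removes silent cycles and then appeals to unique solutions of guarded equations. The first step is not available in general: in a Markov chain, a silent cycle can pass through inequivalent states.

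We keep the cycles and create more of them. The law

$$\tau.x=\mu z.(\tau.z\sqcup x)$$

is usually read from right to left, to delete a silent loop. We apply it from left to right, at all silent prefixes at once. The result is an unguarded recursive specification whose least solution is the closure under silent steps. All reasoning specific to the monad is thereby left to strong bisimilarity. With two further laws, this gives completeness for every strict completely ordered monad in which $\sqcup$ is algebraic (Theorem 6).

Join is not algebraic for probabilistic and integer-weighted systems. Following [10], we pass to a continuation monad, where weak transitions become values of optimal stopping problems. We prove that this does not change the equivalence for real or integer weights (Theorem 10). For the weak bisimilarity of Baier and Hermanns [2] we also give an axiomatisation without join (Theorem 11).

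For other semirings, contrary to a claim in [10], the passage does change the equivalence, and it repairs a defect. The definitions of [10] and [12] observe one equivalence class at a time. We show that both can fail to be transitive and can be NP-hard. For the second we determine exactly the continuous semirings over which this happens (Theorems 14 and 15). Proofs are in the appendix.

## 2 Preliminaries

Let $T$ be a monad on sets. For $p\in TX$ and $g:X\to TY$ we write the Kleisli extension as a substitution, $p[g]$ or $p[g(x)/x]$. Units and coproduct injections are suppressed. Generators not mentioned in a substitution are left unchanged, unless we write $\bot/\mathrm{rest}$.

**Definition 1.** A monad $T$ is *strict completely ordered* if every $TX$ is a pointed dcpo, and $p[g]$ is Scott-continuous and strict in each of $p$ and $g$. It has *algebraic joins* if every $TX$ has binary joins and $(p\sqcup q)[g]=p[g]\sqcup q[g]$.

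In the latter case $TX$ is a complete lattice and substitution preserves all joins. We use two standard facts about least fixpoints of continuous maps.

- *Transfer.* If $U$ is strict and continuous and $U\Phi=\Psi U$, then $U(\mu\Phi)=\mu\Psi$. In particular, substitutions can be pushed into least solutions.
- *Bekić's principle.* Simultaneous equations can be solved successively, and $\mu g.\Phi(g,g)=\mu g.\mu g'.\Phi(g',g)$.

Fix a set $A$ of visible labels, put $L=A+\{\tau\}$, and fix any set functor $F$. Let $GX=L\times X+FX$, and write $l.x$ for $(l,x)$. Throughout, $a,b$ range over $A$ and $l,m$ over $L$. A *system* over a set $V$ of variables is a coalgebra

$$f:X\to T(GX+V).$$

For $h:X\to Y$, we write $p_h$ for the result of renaming the states in $p$ along $h$. An equivalence $E$ with projection $\pi:X\to X/E$ is a *kernel bisimulation* if $xEx'$ implies $f(x)_\pi=f(x')_\pi$. There is a largest one, *strong bisimilarity* $\sim$. States of different systems are compared in the disjoint union. Equivalently, they are strongly bisimilar if morphisms into a common system identify them.

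A *continuous semiring* $R$ is a semiring and a dcpo with least element $0$ whose operations are continuous. It has arbitrary sums, and hence a greatest element $\top$. It induces the strict completely ordered monad $T_RX=R^X$, with $p[g](y)=\sum_xp(x)\,g(x)(y)$.

## 3 Examples

**Labelled transition systems.** If $R$ has idempotent addition, then join is sum and is algebraic on $T_R$. The Boolean semiring gives the powerset monad. Tropical semirings and semirings of languages are further instances.

**Probability and nondeterminism.** The monad $C_0M$ of [10] consists of convex sets of finite valuations that contain $0$. Its join, the convex hull of the union, is algebraic. A simple Segala system becomes a $C_0M$-system by taking the convex hull of $0$ and the transitions of each state.

**Continuations.** For a complete lattice $D$, let $K_DX$ be the set of strict continuous maps $D^X\to D$, with $x(c)=c(x)$ and $p[g](c)=p(\lambda x.\,g(x)(c))$. This monad is strict completely ordered, and its pointwise joins are algebraic. For $D=[0,\infty]$ it contains maxima, minima and weighted sums, and so describes stochastic games.

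**Weighted and probabilistic systems.** Let $R$ be a continuous semiring with binary joins, such as $[0,\infty]$ or $\mathbb N\cup\{\infty\}$. Then

$$\kappa:T_R\to K_R,\qquad \kappa(p)(c)=\sum_xp(x)\,c(x)$$

is an injective, strict and continuous monad morphism. It therefore preserves least solutions, and it preserves and reflects strong bisimilarity. All weak notions for $R$-weighted systems will be defined through $\kappa$. For idempotent $R$ this changes nothing, as $\kappa$ then preserves joins.

## 4 Weak Bisimulation, Equationally

We present process terms as graphs, so that finite and infinite recursion can be treated together.

**Definition 2 (Processes).** Let $T$ be strict completely ordered. A *specification* over $V$ is a map $s:X\to T(X+GX+V)$. Generators from the first summand are unguarded *calls*. The system $\bar s$ of $s$ is the least solution of

$$\bar s(x)=s(x)[\bar s(y)/y].$$

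A *process* is a specification with a root node. We write $P\sim Q$ if the roots are strongly bisimilar in the associated systems. A process is *finite* if $X$ is finite and each $s(x)$ depends on finitely many generators.

Every $t\in TV$ is a process with one node. Every $g\in GV$ is a process whose root performs $g$ and continues as the respective variable. Given processes $P_i$ over $I+V$ for $i\in I$, the *recursion*

$$\langle j\mid i=P_i\rangle_{i\in I}$$

is their disjoint union, rooted at the root of $P_j$, with each variable $i$ replaced by a call to the root of $P_i$. There is no guardedness condition. The case of one equation is written $\mu z.P$.

Substitution is a special case of recursion. It yields the terms $l.P$, $t(P_i)_{i\in I}$ for $t\in TI$, and $\varphi(P_i)_{i\in I}$ for $\varphi\in FI$. A *congruence* is an equivalence on processes that is preserved by renaming of variables and by recursion, and hence by all these operations.

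**Lemma 3.** *A root-preserving morphism of specifications from $P$ to $Q$ implies $P\sim Q$. Strong bisimilarity is a congruence.*

For the rest of this section, $T$ also has algebraic joins. For a system $(X,f)$, let $f^l:X\to T(GX+V)$, $l\in L$, be the least solution of

$$f^l(x)=l.x\sqcup f(x)[\theta_l],\qquad
\begin{aligned}\theta_\tau&=[f^m(y)/m.y]_{m\in L},\\ \theta_a&=[f^a(y)/\tau.y,\ \bot/\mathrm{rest}].\end{aligned}\tag{★}$$

Thus $f^a(x)$ collects the ways of finishing a weak $a$-transition that has arrived at $x$, and $f^\tau(x)$ collects all weak transitions of $x$. Put $f^*=f^\tau$ and $f^+(x)=f(x)[\theta_\tau]$.

**Definition 4.** A *weak bisimulation* on $(X,f)$ is a kernel bisimulation on $(X,f^*)$. For a process $P$ with system $f$ and root $x_0$, let $P^*$ be $(X,f^*)$ rooted at $x_0$. Let $P^+$ be $(X,f^*)$ with a new root whose transitions are $f^+(x_0)$. Then $P$ and $Q$ are *weakly bisimilar*, $P\approx Q$, if $P^*\sim Q^*$. They are *weakly congruent*, $P\simeq Q$, if $P^+\sim Q^+$.

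For the powerset monad and $F=\emptyset$, these are Milner's weak bisimilarity and observation congruence. Transitions from $F$ absorb silent steps before them but not after them. Hence $A=\emptyset$ gives the type $T(X+FX)$ with its delay bisimilarity.

As for labelled transition systems, it suffices to match single steps by weak steps.

**Lemma 5.** *An equivalence $E$ is a weak bisimulation iff $f(x)_\pi\le f^*(x')_\pi$ whenever $xEx'$.*

The τ-laws are the following equations between processes, where $x,x_i,y_j$ are variables, $\varphi\in FI$ and $t\in T(I+J)$:

$$\begin{aligned}
a.\tau.x&=a.x,\qquad \varphi(\tau.x_i)_i=\varphi(x_i)_i &&(\tau1)\\
\tau.x&=\mu z.(\tau.z\sqcup x) &&(\tau2)\\
a.t(\tau.x_i,\,y_j)_{i,j}&=a.t(\tau.x_i,\,y_j)_{i,j}\sqcup t(a.x_i,\,\bot)_{i,j} &&(\tau3)
\end{aligned}$$

**Theorem 6.** *Let $T$ be a strict completely ordered monad with algebraic joins, and let $A$ and $F$ be arbitrary. The following relations on processes coincide:*

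1. *weak congruence;*
2. *the least congruence containing strong bisimilarity and (τ1)–(τ3);*
3. *the largest congruence contained in weak bisimilarity.*

*The same holds within the class of finite processes.*

**Remark 7.**

(i) The axiomatisation is relative to strong bisimilarity, in the spirit of [3]. Already for labelled transition systems, strong bisimilarity has no finite equational basis [18]. Any complete calculus for it, such as [13] for the powerset monad, can supply the strong equations. No fixpoint rule is ever applied to a weak equation.

(ii) For $t=\sqcup$, law (τ3) is Milner's third τ-law. Law (τ2) is a special case of one of his recursion laws [14]; compare also the laws for prefix iteration in [1]. It implies $\tau.\tau.x=\tau.x$, because the two sides become strongly bisimilar when (τ2) is applied to every prefix.

(iii) For systems $X\to T(X+FX)$, law (τ3) is vacuous and two laws remain.

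## 5 Examples, Revisited

From now on $F=\emptyset$, except in Proposition 12(1). We recall the definition of [10] for the weak observation pattern and the operation $\sqcup$. Given a system without variables and an equivalence $E$, let $W^l:X\to T(X/E)$ be the least solution of

$$\begin{aligned}W^\tau(x)&=\pi(x)\sqcup f(x)[W^\tau(y)/\tau.y,\ \bot/\mathrm{rest}],\\
W^a(x)&=f(x)[W^a(y)/\tau.y,\ W^\tau(y)/a.y,\ \bot/\mathrm{rest}].\end{aligned}$$

Then $E$ is a *$B$-bisimulation* if all $W^l$ are constant on its classes. For weighted systems these equations are read in $T_R$ with its pointwise join.

**Labelled transition systems and Segala systems.** Call a system *simple* if $f(x)=\bigsqcup_l f_l(x)[l.y/y]$ for some $f_l(x)\in TX$. Systems over idempotent semirings are simple, and so are simple Segala systems over $C_0M$.

**Proposition 8.** *Let $T$ have algebraic joins. Every weak bisimulation is a $B$-bisimulation, and on simple systems the converse holds.*

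The monad $C_0M$ yields weak transitions of bounded length. Segala's scheduler-based transitions [17], used in [9], arise from a different choice of monad.

**Proposition 9.** *Represent a finite simple Segala system over $K_{[0,\infty]}$ by letting $f(x)(c)$ be the supremum of $\sum_y\xi(y)\,c(l.y)$ over all transitions $x\xrightarrow{l}\xi$. Its weak bisimulations are exactly Segala's weak probabilistic bisimulation equivalences.*

**Weighted systems.** An $R$-weighted system determines a matrix $M$ on $Z=L\times X+V$ by

$$M(\tau.x,\,z)=f(x)(z),\qquad M(a.x,\,a.y)=f(x)(\tau.y),$$

with all other entries $0$. For a *reward* $c:Z\to R$, let $u_c$ be the least solution of

$$u=c\sqcup Mu.$$

This is the value of an optimal stopping problem. Evaluating (★) at $c$ gives $(\kappa f)^l(x)(c)=u_c(l.x)$.

An equivalence $E$ partitions $Z$ into the classes $\{l\}\times C$ and $\{v\}$. Call a function *invariant* if it is constant on these classes, and write $u_D$ for $u_c$ when $c$ is the indicator of $D$. The values of $u_c$ on $\{a\}\times X$ also arise on $\{\tau\}\times X$, by moving that part of the reward to the label $\tau$ and discarding the rest. Moreover $W^l(x)(C)=u_{\{l\}\times C}(\tau.x)$. Consequently:

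- $E$ is a weak bisimulation iff $u_c$ is invariant for every invariant $c$;
- $E$ is a $B$-bisimulation iff $u_D$ is invariant for every class $D$.

**Theorem 10.** *For systems of any cardinality weighted in $[0,\infty]$ or in $\mathbb N\cup\{\infty\}$, weak bisimulations and $B$-bisimulations coincide.*

A statement of this kind is made for all continuous semirings in [10, Theorem 19]. The argument there needs $\kappa$ to preserve joins, which fails for real and integer weights, and Theorem 14 below refutes the general statement. Our proof instead represents each $u_c$ as a nonnegative combination of the $u_D$.

By Proposition 8 and Theorem 10, Theorem 6 axiomatises the rooted form of weak $B$-bisimilarity in all examples of [10].

**Probabilistic systems.** On fully probabilistic systems, $B$-bisimulation is the weak bisimulation of Baier and Hermanns [10, Lemma 10]. Here the auxiliary join can be eliminated. A *probabilistic process* is a process over the submonad of $T_{[0,\infty]}$ given by subdistributions. We write $x+_py$ for $px+(1-p)y$.

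**Theorem 11.** *On finite probabilistic processes, weak congruence is the least congruence that contains strong bisimilarity and the following laws, for $l\in L$ and $p\in[0,1]$:*

$$l.\tau.x=l.x\quad(\mathrm P1),\qquad\qquad \mu z.\tau.(z+_px)=\tau.\mu z.(z+_px)\quad(\mathrm P2).$$

## 6 Logic and Complexity

Since weak bisimilarity is a strong bisimilarity, the polyadic modalities of [16] apply to it. For $p\in T(G(2^n)+V)$, let $x\models[p](\psi_1,\dots,\psi_n)$ iff $f^*(x)_\chi=p$, where $\chi:X\to2^n$ records the truth values of the $\psi_i$. For weighted systems, let $x\models\langle l\rangle_r\psi$ iff $u_{\{l\}\times[\![\psi]\!]}(\tau.x)\ge r$.

**Proposition 12.** *On systems with finitely many states, weak bisimilarity is logical equivalence for Boolean logic with*

1. *the modalities $[p]$, for all $T$, $A$ and $F$ as in Theorem 6;*
2. *the modalities $\langle l\rangle_r$, for real or integer weights and $V=\emptyset$.*

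Definition 4 quantifies over exponentially many rewards. Lemma 5 allows us to test only a few of them.

**Theorem 13.** *For every fixed finite continuous semiring with binary joins, weak bisimilarity of finite weighted systems is decidable in polynomial time.*

The definition of [10] behaves differently. Two states are *$B$-bisimilar* if some $B$-bisimulation relates them.

**Theorem 14.** *There is a commutative, totally ordered semiring with six elements over which $B$-bisimilarity is not transitive and is NP-complete.*

A relation that is not transitive is neither a logical equivalence nor a provable equality. So the questions of [10] have a negative answer for the original definition in its full generality. Theorem 14 contradicts the combination of Lemmas 8 and 9 of [10]. The cause is that pointwise join is not natural on $T_R$: merging two points $c,d$ sends $c\sqcup d$ to weight $1+1$ rather than $1$.

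Miculan and Peressotti [12] count only paths that stop on first reaching the target class. This amounts to putting $W^\tau(x)(C)=1$ for $x\in C$ and keeping the other equations. We call the resulting relation *first-passage bisimilarity*.

**Theorem 15.** *Let $R$ be a continuous semiring.*

1. *If $1=\top$, first-passage bisimilarity is weak bisimilarity, and it is decidable with polynomially many semiring operations and comparisons.*
2. *If $1\ne\top$, it is not transitive, and it is NP-hard already for weights in $\{0,1,\top\}$.*

The second case includes $\mathbb N\cup\{\infty\}$, $[0,\infty]$ and the completed arctic semiring. Fully probabilistic systems are unaffected, since on them first-passage bisimilarity is $B$-bisimilarity.

## 7 Conclusions and Related Work

For every strict completely ordered monad with algebraic joins, the same three laws lead from strong bisimilarity to weak congruence. The resulting relation is both the least congruence satisfying these laws and the largest one contained in weak bisimilarity. Where join is not algebraic, observing all rewards retains this theory. Observing single classes is equivalent for real and integer weights, but not in general.

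**Related work.** Ordered monads, the role of algebraicity and the embedding into continuations are taken from Goncharov and Pattinson [10]. Saturation over ordered monads is also studied by Brengos [4] and by Brengos, Miculan and Peressotti [5]. Equation (★) is of the same kind. None of these papers gives an axiomatisation. Our semantics of unguarded recursion follows [11], and Lemma 3 is included only for self-containment. Schmid, Różowski, Silva and Rot [15] axiomatise strong bisimilarity uniformly in an algebraic theory, without silent steps.

The calculi of [8, 9, 14] each treat finite-state processes of one type. Unlike Theorem 6, they include rules for the strong fragment. The calculus of [9] also stays within simple Segala systems, whereas our derivations may use all operations of the monad. The proof of Theorem 11 recovers, as a first step, the coincidence of weak and branching bisimilarity from [2]. The proof of Theorem 10 uses the domination principle of potential theory. The clause gadget for Theorems 14 and 15 is a ternary form of the disjunction gadget used in [6].

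**Future work.** We have not treated branching bisimilarity, or observation patterns other than the weak and delay patterns. It also remains open for which semirings the auxiliary join can be eliminated, and for which semirings $B$-bisimilarity is transitive.

## A Appendix: Proof Details

Up to $\sim$, we may pass to a subsystem containing the root and identify nodes that have the same transitions. In particular, a node that only calls another node is identified with it. We do this without comment.

### Proof of Lemma 3

By transfer, a morphism of specifications is a morphism of their systems. This gives the first claim.

Let $P_i$ have specification $s_i$ and root $r_i$. The system of $\langle j\mid i=P_i\rangle$ is the least solution of

$$g(x)=s_i(x)[g(y)/y,\ g(r_k)/k]\qquad(x\text{ a node of }P_i).$$

By Bekić's principle we may first solve for the occurrences $g(y)/y$. By transfer this yields $g(x)=\bar s_i(x)[g(r_k)/k]$. So each $P_i$ can be replaced by its system.

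If $P_i\sim Q_i$, choose root-preserving morphisms from both systems to a common rooted system $R_i$. Their sums are morphisms from the two recursions to $\langle j\mid i=R_i\rangle$, and the first claim applies. Renaming variables also preserves morphisms. ∎

### Proof of Lemma 5

Necessity follows from $f\le f^*$. For sufficiency, we first show

$$f^*(x)[\theta_l]\le f^l(x).\tag{1}$$

By transfer, $x\mapsto f^b(x)[\theta_l]$ is the least solution of

$$u(x)=\theta_l(b.x)\sqcup f(x)[u(y)/\tau.y,\ \bot/\mathrm{rest}].$$

For $l\in A$, the map $\bot$ is a solution, and for $l=\tau$, the map $f^b$ is. In both cases $f^b(x)[\theta_l]\le\theta_l(b.x)$. Next, $x\mapsto f^*(x)[\theta_l]$ is the least solution of

$$u(x)=f^l(x)\sqcup f(x)\bigl[u(y)/\tau.y,\ f^b(y)[\theta_l]/b.y,\ \theta_l\text{ on the rest}\bigr].$$

At $u=f^l$, the right side is at most $f^l(x)\sqcup f(x)[\theta_l]=f^l(x)$. This proves (1).

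For a class $C$, let $n^l(C)$ be the meet of the $f^l(x)_\pi$ with $x\in C$. Define substitutions $\nu_l$ on $G(X/E)+V$ like $\theta_l$, with $n^m$ in place of $f^m$. Then $p_\pi[\nu_l]\le p[\theta_l]_\pi$ for all $p$. For $x,x'\in C$, the hypothesis and (1) give

$$l.C\sqcup f(x)_\pi[\nu_l]\ \le\ l.C\sqcup f^*(x')_\pi[\nu_l]\ \le\ f^l(x')_\pi .$$

Take the meet over $x'$. This shows that $(n^l\pi)_l$ is a prefixed point of the equations obtained from (★) by transfer along $\pi$. Their least solution is $(f^l(-)_\pi)_l$. Hence $f^l(x)_\pi\le n^l(\pi x)\le f^l(x')_\pi$ whenever $xEx'$, and symmetry gives equality. ∎

### Proof of Theorem 6

Write $\equiv$ for the relation in item 2.

**Completeness.** It suffices to show $P\equiv P^+$, since then $P\simeq Q$ gives $P\equiv P^+\sim Q^+\equiv Q$. We may assume that $P$ is a system $(X,f)$ with root $x_0$. Introduce variables $x\in X$ and $\underline g$ for $g\in GX$. Up to $\sim$, the process $P$ is the recursion with equations

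$$x=f(x)[\underline g/g],\qquad \underline g=g.\tag{2}$$

Any right-hand sides may be replaced, simultaneously, by $\equiv$-equivalent processes.

*Step 1.* By (τ1), change the equations for the visible generators to $\underline{a.y}=a.\tau.y$ and $\underline\varphi=\varphi(\tau.y)_y$. Up to $\sim$, each inner $\tau.y$ can be replaced by the variable $\underline{\tau.y}$. By (τ2), change the equation of this variable to

$$\underline{\tau.y}=\mu z.(\tau.z\sqcup y).$$

Now every transition leads to one of the nodes $\underline{\tau.y}$. Rename this node to $y$. Solving the calls shows that its transitions are given by the least solution of

$$d(y)=\tau.y\sqcup f(y)[d(z)/\tau.z].$$

The root has transitions $f(x_0)[d(z)/\tau.z]$.

*Step 2.* Present this new system in the form (2). Let $S_y$ be the term $d(y)$, with the prefixes $\tau.z$ written out and every other $g\in GX$ replaced by $\underline g$. It has the same transitions as $y$, so we may take $\underline{a.y}=a.S_y$. By (τ3), this becomes

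$$\underline{a.y}=a.S_y\sqcup d(y)[a.z/\tau.z,\ \bot/\mathrm{rest}].$$

Since joins are algebraic, transfer shows that the second summand is $f^a(y)$. The term $S_y$ still has the same transitions as $y$, and $a.y\le f^a(y)$. So up to $\sim$ the equation reads $\underline{a.y}=f^a(y)$.

The state $y$ now has transitions $d(y)[f^a(z)/a.z]_{a\in A}$. By transfer, these form the least solution of

$$u(y)=\tau.y\sqcup f(y)[u(z)/\tau.z,\ f^a(z)/a.z],$$

which is $f^*$. Likewise the root has transitions $f^+(x_0)$. Thus $P\equiv P^+$.

**Soundness.** Saturation does not commute with substitution, because a weak $a$-transition can continue silently inside the process substituted for a variable. We therefore give each variable $v$ a copy $v^m$ for every $m\in L$.

For a specification $s$ on $X$, define $s^\sharp$ on nodes $\hat x$ and $x^m$ by

$$s^\sharp(\hat x)=\tau.\hat x\sqcup x^\tau,\qquad s^\sharp(x^m)=s(x)[\sigma_m].$$

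The substitutions are as follows, where $\hat\varphi$ is $\varphi$ renamed along $y\mapsto\hat y$.

| | call $y$ | $v$ | $\tau.y$ | $b.y$ | $\varphi$ |
|---|---|---|---|---|---|
| $\sigma_\tau$ | $y^\tau$ | $v^\tau$ | $\tau.\hat y\sqcup y^\tau$ | $b.\hat y\sqcup y^b$ | $\hat\varphi$ |
| $\sigma_a$ | $y^a$ | $v^a$ | $a.\hat y\sqcup y^a$ | $\bot$ | $\bot$ |

Let $P^m$ be $s^\sharp$ rooted at $x_0^m$. Write $P\cong Q$ if $P^m\sim Q^m$ for all $m$. Claims (a)–(c) give ${\equiv}\subseteq{\cong}$, and (d) gives ${\cong}\subseteq{\simeq}$.

*(a) The relation $\cong$ is a congruence.* Renaming is clear. The recursion $\langle j^m\mid i^l=P_i^l\rangle_{i,l}$ contains one copy of $s_i^\sharp$ for each $l$. Identifying these copies is a morphism onto $\langle j\mid i=P_i\rangle^m$. Now apply Lemma 3.

*(b) It contains $\sim$.* A morphism of systems induces a morphism of their $\sharp$-specifications. So it suffices to show that $s^\sharp$ and $(\bar s)^\sharp$ have the same system. The equation for $x^m$ in the former has the form

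$$g(x^m)=s(x)[g(y^m)/y,\ k_m(g)],$$

where $k_m(g)$ is a substitution on $GX+V$ depending continuously on $g$. Solving first for the occurrences $g(y^m)/y$ gives $g(x^m)=\bar s(x)[k_m(g)]$. This is the equation for $(\bar s)^\sharp$.

*(c) It contains the laws.* For a variable $x$, let $\hat x$ be the node with transitions $\tau.\hat x\sqcup x^\tau$. Then $(\tau.x)^m$ has transitions $m.\hat x\sqcup x^m$.

For (τ1), let $k$ be the node $\tau.x$. Then $\hat k$ has transitions $\tau.\hat k\sqcup\tau.\hat x\sqcup x^\tau$, so $\hat k\sim\hat x$. Hence

$$(a.\tau.x)^\tau\ \sim\ a.\hat k\sqcup a.\hat x\sqcup x^a\ \sim\ a.\hat x\sqcup x^a\ \sim\ (a.x)^\tau.$$

The law for $\varphi$ follows from $\hat k\sim\hat x$ in the same way. For $m\in A$, all sides are $\bot$.

For (τ2), the node $z^m$ is specified by $m.\hat z\sqcup z^m\sqcup x^m$. The least solution is $m.\hat z\sqcup x^m$. Thus $\hat z$ has transitions $\tau.\hat z\sqcup x^\tau$, so $\hat z\sim\hat x$ and $z^m\sim(\tau.x)^m$.

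For (τ3), let $S=t(\tau.x_i,y_j)$. Then $(a.S)^\tau$ has transitions

$$a.\hat S\sqcup t(a.\hat x_i\sqcup x_i^a,\ y_j^a).$$

The additional summand contributes $t(a.\hat x_i\sqcup x_i^a,\bot)$, which is below this by monotonicity. For $m\in A$, both sides are $\bot$ by strictness.

*(d) It is contained in $\simeq$.* By (b), let $P$ be a system $f$. In $P^\tau$, substitute $v$ for $v^\tau$ and $\bot$ for every $v^a$, and write $x$ for $\hat x$. The transitions $g(x^m)$ form the least solution of $g(x^m)=f(x)[\theta_m]$, where $l.y\sqcup g(y^l)$ takes the place of $f^l(y)$ in $\theta_m$. By Bekić's principle, $f^l(x)=l.x\sqcup g(x^l)$.

So $\hat x$ has transitions $f^*(x)$, and the root has transitions $f^+(x_0)$. Up to $\sim$, the process $P^+$ is therefore obtained from $P^\tau$ by a fixed substitution. By Lemma 3, $P^\tau\sim Q^\tau$ implies $P^+\sim Q^+$.

**The largest congruence.** We now know that $\simeq$ is a congruence. As $P^*\sim\mu z.(\tau.z\sqcup P^+)$, it is contained in $\approx$.

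Let $P$ and $Q$, with roots $x_0,x_0'$, be related by a congruence contained in $\approx$. Then $P\sqcup w\approx Q\sqcup w$ for a fresh variable $w$. Work in the disjoint union of the systems of $P$ and $Q$, with new roots $r,r'$ for these two processes. Let $\pi$ be the quotient by $\approx$. We have

$$f^*(r)=\tau.r\sqcup f^+(x_0)\sqcup w,$$

and similarly for $r'$. If $w=\bot$, then every $TY$ is a singleton and there is nothing to prove. Otherwise, substitute $\bot$ for all generators except $w$. This gives $w$ at $r,r'$ and $\bot$ at every old state. So $\{r,r'\}$ is a class $C$. Applying $[\bot/\tau.C,\ \bot/w]$ to $f^*(r)_\pi=f^*(r')_\pi$ gives $f^+(x_0)_\pi=f^+(x_0')_\pi$. Hence $P\simeq Q$.

**Finite processes.** If $P$ is finite, the two steps of the completeness proof need only finitely many variables $\underline g$. All intermediate processes and instances of the laws are then finite, as is $P\sqcup w$. ∎

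### Proof of Proposition 8

Transfer gives $W^l(x)=f^*(x)[\pi(y)/l.y,\ \bot/\mathrm{rest}]$. This is a function of $f^*(x)_\pi$, which proves the first claim. It also gives $W^l(x)[l.C/C]\le f^*(x)_\pi$ and, on a simple system, $f_l(x)_\pi\le W^l(x)$. So if $E$ is a $B$-bisimulation and $xEx'$, then

$$f(x)_\pi=\bigsqcup_l f_l(x)_\pi[l.C/C]\ \le\ \bigsqcup_lW^l(x')[l.C/C]\ \le\ f^*(x')_\pi.$$

Lemma 5 applies. ∎

### Proof of Proposition 9

Form a finite automaton on $L\times X$. A transition $x\xrightarrow{l}\xi$ lets $\tau.x$ move to the copy $l.\xi$ of $\xi$ on $\{l\}\times X$. If $l=\tau$, it also lets each $a.x$ move to $a.\xi$.

Let $\Omega(x)$ be the set of subdistributions in which a randomised scheduler, started in $\tau.x$, can stop. For finite automata this set is convex and compact [7]. Segala's weak $l$-transitions are its elements of mass $1$ on $\{l\}\times X$. The Kleene approximants of (★) are the optimal rewards for bounded horizons, so $f^*(x)(c)=\sup_{\zeta\in\Omega(x)}\sum_z\zeta(z)c(z)$.

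By Lemma 5 and separation of convex sets, $E$ is a weak bisimulation iff the following holds. Whenever $xEx'$ and $x\xrightarrow{l}\xi$, some $\zeta\in\Omega(x')$ satisfies $(l.\xi)_\pi\le\zeta_\pi$. Since $\xi$ has mass $1$, this inequality is an equality. That is Segala's condition. ∎

### Proof of Theorem 10

Sums and suprema in $\mathbb N\cup\{\infty\}$ agree with those in $[0,\infty]$, so it suffices to treat real weights. Suppose that all $u_D$ are invariant, and let $c$ be invariant. The map $c\mapsto u_c$ is continuous. We may therefore assume that $c$ is finite-valued and that the set $\mathcal S$ of classes on which it is nonzero is finite.

Let $Z_0$ be the set on which all $u_D$ with $D\in\mathcal S$ are finite. It is a union of classes. Outside $Z_0$ we have $u_c=\infty$, because $u_c\ge c(D)u_D$. Since $u_D\ge Mu_D$, no nonzero entry of $M$ leads out of $Z_0$. We may thus restrict to $Z_0$ and to the classes of $\mathcal S$ inside it.

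Note that $u_C(C)\ge1$. By Brouwer's theorem, there is $\lambda\in\prod_{C\in\mathcal S}[0,c(C)]$ with

$$\lambda_C=\frac{\max\bigl(0,\ c(C)-\sum_{D\in\mathcal S\setminus\{C\}}\lambda_Du_D(C)\bigr)}{u_C(C)}\qquad(C\in\mathcal S).$$

The invariant function $w=\sum_D\lambda_Du_D$ then satisfies $w\ge c$, with equality on $S=\bigcup\{C\mid\lambda_C>0\}$. Also $w\ge Mw$. Hence $u_c\le w$.

Conversely, let $w_n=\sum_D\lambda_Du_D^{(n)}$, where $u_D^{(n)}$ are the Kleene approximants of $u_D$. We show $w_n\le u_c$ by induction, starting from $w_0=0$. On $S$ we have $w_{n+1}\le w=c\le u_c$. Outside $S$ we have $w_{n+1}=Mw_n\le Mu_c\le u_c$. Thus $u_c=w$, which is invariant. ∎

### Proof of Theorem 11

**Soundness.** By Theorem 6 and Remark 7(ii), $\simeq$ is a congruence that contains $\sim$ and (P1). Both sides of (P2) make a silent step to a state $y$. On the left, $y$ has transitions $\tau.y+_px$. On the right, it has transitions $x$ if $p<1$ and $\bot$ if $p=1$. On both sides, $u_c(\tau.y)$ is $\max(c(\tau.y),c(x))$ if $p<1$ and $c(\tau.y)$ if $p=1$. So (P2) holds.

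**Two derived laws.** Now write $\equiv$ for the congruence in the statement. The left side of (P2) is strongly bisimilar to $\tau.\mu z.(\tau.z+_px)$. With (P1) this gives

$$l.\mu z.(\tau.z+_px)\equiv l.x\quad(p<1),\qquad l.\mu z.\tau.z\equiv l.\bot.\tag{3}$$

Fix $N\ge0$ and $0<\varepsilon<1$. Let $H_N(v)=v$. For $0\le k<N$, let $H_k(v)$ have states $N,\dots,k+1$ and root $N$. State $j$ has transitions $\tau.(j-1)+_\varepsilon\tau.N$, where state $k$ is read as $v$. We claim

$$l.H_k(v)\equiv l.v\qquad(l\in L).\tag{4}$$

This is trivial for $k=N$. Moreover,

$$H_{k-1}(v)\sim H_k\bigl(\mu z.(\tau.v+_\varepsilon\tau.H_k(z))\bigr).$$

Using (4) for $k$ twice, and then (3) and (P1), we obtain

$$l.H_{k-1}(v)\equiv l.\mu z.(\tau.v+_\varepsilon\tau.z)\equiv l.\tau.v\equiv l.v.$$

**The shape of weak bisimilarity.** Let $P\simeq Q$. Up to $\sim$, they are given by a common finite system $(X,f)$ and two additional roots $r,r'$ without incoming transitions. Restrict $A$ and $V$ to the finitely many elements that occur.

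Consider the states from which every reachable state makes a silent step with probability $1$. They are strongly bisimilar to $\mu z.\tau.z$, so by (3) we may replace them by $\bot$. By soundness, we still have $P\simeq Q$. Every state can now silently reach one whose silent steps have total probability less than $1$. Hence the matrix $M$ of Section 5 satisfies $M^n\to0$, and $1-M$ is invertible.

Let $E$ be weak bisimilarity on $X$. For a class $D$ of $Z$, the function $\gamma_D=(1-M)u_D$ is nonnegative, is nonzero, and vanishes outside $D$. The $u_D$ are therefore linearly independent. Being invariant, they form a basis of the real vector space of invariant functions.

Weak congruence gives $\sum_zf(r)(z)u_D(z)=\sum_zf(r')(z)u_D(z)$ for all $D$. Thus

$$f(r)_\pi=f(r')_\pi.\tag{5}$$

For $x\in C$, put $\gamma(x)=\gamma_{\{\tau\}\times C}(\tau.x)$. If $w=\sum_D\lambda_Du_D$, then $(Mw-w)(\tau.x)=-\lambda_{\{\tau\}\times C}\,\gamma(x)$. Letting $w$ range over the indicators of classes, we obtain

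$$f(x)_\pi=\tau.C+\gamma(x)\,g_C\qquad(x\in C),\tag{6}$$

where the signed vector $g_C$ depends only on $C$.

**Making it strong.** By (6), a state with $\gamma(x)=0$ moves silently within its class with probability $1$. Define the *depth* of a state as the length of a shortest silent path to a state with $\gamma>0$. It is finite since $M^n\to0$. Let $N$ be the greatest depth.

Apply (3) to all transitions entering a state $x$. This replaces $f(x)$ by $\tau.x+_pf(x)$, for any chosen $p<1$. It preserves depths, (5) and (6), with $\gamma(x)$ multiplied by $1-p$. For sufficiently small $\varepsilon$ we can therefore arrange that:

- every state of depth $0$ has $\gamma(x)=\varepsilon$;
- every state of depth $k>0$ moves to depth $k-1$ with probability exactly $\varepsilon$.

Keep the transitions from depth $k>0$ to depth $k-1$. By (4), replace every other transition $l.y$, including those of the roots, by $l.H_{\mathrm{depth}(y)}(y)$. Give each old state its depth as its *level*. Give state $j$ of an inserted copy of $H_k(y)$ the level $j$ and the class of $y$. All replaced transitions lead to level $N$.

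A state of class $C$ and level $j>0$ now moves silently to class $C$ and level $j-1$ with probability $\varepsilon$. With probability $1-\varepsilon$ it moves silently to class $C$ and level $N$. A state of class $C$ and level $0$ has transitions $\tau.C+\varepsilon g_C$ modulo classes, with all successors at level $N$. So equality of class and level is a kernel bisimulation. By (5), the two roots are strongly bisimilar. Hence $P\equiv Q$. ∎

### Proof of Proposition 12

In both logics, induction on formulas shows that truth sets are unions of $\approx$-classes. Conversely, let $E$ be logical equivalence. As $X$ is finite, its classes are defined by formulas $\psi_1,\dots,\psi_n$.

In case 1, their truth vector $\chi$ has kernel $E$. Taking $p=f^*(x)_\chi$ shows that $xEx'$ implies $f^*(x)_\chi=f^*(x')_\chi$. So $E$ is a weak bisimulation. In case 2, the formulas $\langle l\rangle_r\psi_i$ show that $E$ is a $B$-bisimulation, and Theorem 10 applies. ∎

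### Proof of Theorem 13

Call an invariant reward *small* if it is nonzero on at most $|R|$ classes. We claim that $E$ is a weak bisimulation if $u_c(\tau.x)=u_c(\tau.x')$ for all $xEx'$ and all small $c$.

Every finite sum in $R$ equals a subsum with at most $|R|$ terms. To see this, start from $0$ and keep adding an unused term that strictly increases the total. When no such term is left, the remaining terms change nothing.

So for every $x$ and invariant $c$, there is a small $c'\le c$ with $\kappa f(x)(c)=\kappa f(x)(c')$. For $xEx'$ we obtain

$$\kappa f(x)(c)\le u_{c'}(\tau.x)=u_{c'}(\tau.x')\le u_c(\tau.x').$$

The claim follows from Lemma 5.

Start with one class, and repeatedly split the classes according to the values $u_c(\tau.x)$ for small $c$. This never separates weakly bisimilar states. After at most $|X|$ rounds it stops at a weak bisimulation. Each round involves polynomially many rewards, and each $u_c$ is reached after at most $|R|\,|Z|$ Kleene iterations. ∎

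### Proof of Theorems 14 and 15

**The semiring.** Take the commutative semiring $\mathbb N[e]/(e+e=e,\ e^2=e)$, ordered by

$$0<e<1<1+e<2<2+e<\cdots.$$

Both operations are monotone, and $re=e$ for $r\neq0$. Identifying all elements greater than $2$ is a congruence. Indeed, this set is preserved by addition and by multiplication with any $r\ge1$, while multiplication with $0$ or $e$ is constant on it. The quotient is

$$R_6=\{0<e<1<1+e<2<\infty\}.$$

**A switch.** A switch has five states $c,d,x,y,z$. The only silent transitions are between $c$ and $d$, and these two states have no other transitions. Each of $x,y,z$ has $a$-transitions to $c$ and $d$ with some weights $(\alpha,\beta)$. Their values $W^a$ on the classes of $c$ and $d$ depend only on whether $cEd$. They vanish on all other classes.

For Theorem 14, give $c\to d$ and $d\to c$ weight $e$. If $c,d$ are separated, the values are $(\alpha+\beta e,\ \alpha e+\beta)$. If they are merged, the value is $\alpha+\beta$.

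| state | $(\alpha,\beta)$ | separated | merged |
|---|---|---|---|
| $x$ | $(1,1)$ | $(1+e,1+e)$ | $2$ |
| $y$ | $(1,1+e)$ | $(1+e,1+e)$ | $\infty$ |
| $z$ | $(2,0)$ | $(2,e)$ | $2$ |

For Theorem 15(2), use only $c\to d$, with weight $\top$. The first-passage values are $(\alpha,\ \alpha\top+\beta)$ and $\alpha+\beta$ respectively.

| state | $(\alpha,\beta)$ | separated | merged |
|---|---|---|---|
| $x$ | $(1,0)$ | $(1,\top)$ | $1$ |
| $y$ | $(1,\top)$ | $(1,\top)$ | $\top$ |
| $z$ | $(0,1)$ | $(0,1)$ | $1$ |

In both cases, identifying only $x$ with $y$ is a bisimulation of the respective kind. So is identifying $c$ with $d$ and $x$ with $z$. No bisimulation relates $y$ and $z$, so transitivity fails. Moreover, in any system containing the switch, $xEy$ forces $c,d$ to be separated and $xEz$ forces them to be merged.

**NP-hardness.** We reduce from 3-SAT, using labels $a,b_1,b_2,b_3$. Take one switch for each propositional variable $i$. Associate the pair $(x_i,z_i)$ with the literal $i$, and $(x_i,y_i)$ with $\neg i$. All further transitions have weight $1$.

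Let clause $h$ have the pairs $(p_k^0,p_k^1)$ for $k=1,2,3$. For each $\omega\in\{0,1\}^3$, add a state $t_{h,\omega}$ with a $b_k$-transition to $p_k^{\omega_k}$ for each $k$. For $j\in\{0,1\}$, add:

- a state $s_h^j$ with $a$-transitions to the four $t_{h,\omega}$ for which $\omega$ has parity $j$;
- a state $q_h^j$ with a $b_1$-transition to $s_h^j$ and, unless $h$ is the last clause, a $b_2$-transition to $q_{h+1}^j$.

Neither these new states nor their successors have silent transitions. So for them, the bisimulation condition is equality of one-step weights into each class.

Suppose a bisimulation $E$ relates $q_1^0$ and $q_1^1$. Then it relates $s_h^0$ and $s_h^1$ for every $h$. The weight from $s_h^0$ into the class of $t_{h,000}$ is nonzero, so this class contains some $t_{h,\omega}$ of odd parity. Any $k$ with $\omega_k=1$ gives $p_k^0Ep_k^1$. Hence making $i$ true iff $c_iEd_i$ satisfies every clause.

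Conversely, take a satisfying assignment. If $i$ is true, identify $c_i$ with $d_i$ and $x_i$ with $z_i$. Otherwise identify $x_i$ with $y_i$. Identify $t_{h,\omega}$ with $t_{h,\omega'}$ when their corresponding successors are identified. Finally identify $s_h^0$ with $s_h^1$, and $q_h^0$ with $q_h^1$. Flipping the coordinate of a true literal is a class-preserving bijection between the successors of $s_h^0$ and those of $s_h^1$. So this equivalence is a bisimulation.

This proves NP-hardness in both theorems. Over $R_6$, a guessed equivalence can be checked in polynomial time by Kleene iteration, which gives membership in NP.

**The case $1=\top$.** Here $1+r=1$ for all $r$. So addition is idempotent and equals join, and the first-passage equations are those for $B$-bisimulation. By Proposition 8, first-passage bisimilarity is weak bisimilarity.

Deleting a cycle from a path cannot decrease its weight. The closure of the silent transition matrix is therefore the sum of its powers with exponents less than $|X|$. This yields $f^*$ with polynomially many semiring operations, and partition refinement on $f^*$ computes $\approx$. ∎
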